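\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\wh}{\widehat}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dual}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Kaplansky's theorem and sheaves for MV-algebras]{Kaplansky's theorem and sheaf representations for MV-algebras via a retraction and two-point patching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06D35. Secondary: 06F20; 06D50; 54B40.}
\keywords{MV-algebra, distributive lattice, spectral space, sheaf representation, Kaplansky's theorem.}

\begin{document}

\begin{abstract}
Gehrke, van Gool and Marra used canonical extensions to decompose the lattice spectrum of an MV-algebra over its prime and its maximal MV-spectrum. They deduced two sheaf representations, and proved that the underlying lattice determines the maximal MV-spectrum. We give short proofs of these results from the first facts about MV-algebras and distributive lattices. The theorem on maximal spectra comes from one observation: the largest MV-ideal inside a prime lattice ideal is prime, and depends on it monotonically and continuously. Both sheaf representations come from one compactness argument, which compares a section at two points at a time. The patching property of the two decompositions is then a corollary.
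\end{abstract}

\maketitle

\section{Introduction}

\emph{MV-algebras} are the algebras of {\L}ukasiewicz logic, and also the unit intervals of unital lattice-ordered abelian groups \cite{cdm,Mun}. An MV-algebra $A$ has an underlying distributive lattice, and thus three spectra
\[
X\supseteq Y\supseteq Z,
\]
consisting of its prime lattice ideals, its prime MV-ideals and its maximal MV-ideals. The paper \cite{GGM} of Gehrke, van Gool and Marra relates these spaces to each other and to sheaf representations of $A$. We collect its principal results in one statement; the terms are defined in the sections where they are used.

\begin{mainthm}[\cite{GGM}]
Let $A$ be an MV-algebra.
\begin{enumerate}
\item The space $Z$ is homeomorphic to the quotient of $X$ by its order-components, both $X$ and $Z$ having the spectral topology. Thus the underlying lattice of $A$ determines $Z$ up to homeomorphism.
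\item $A$ is isomorphic to the algebra of global sections of an \'etale space with stalks $A/y$ over $Y$, with the co-spectral topology, and also of an \'etale space with stalks $A/\oo_z$ over $Z$, with the spectral topology. Here $\oo_z$ is the intersection of the prime MV-ideals contained in $z$.
\item Every decomposition of the Priestley space of a distributive lattice over a stably compact space which has the patching property \textup{(P)} yields a sheaf representation of the lattice. The \'etale spaces in item~2 arise from decompositions $k\colon X\to Y$ and $m\circ k\colon X\to Z$, and these have property \textup{(P)}.
\end{enumerate}
\end{mainthm}

In the numbering of the arXiv version of \cite{GGM}, item~1 is Proposition~8.9 and Theorem~8.10, item~2 is Corollaries~9.2 and~9.8, and item~3 is Theorem~3.3 with Lemmas~9.1 and~9.6. The proofs there go through the canonical extension of $A$. This is used to put a partial addition on $X$, from which one obtains the map $k$ and an Interpolation Lemma for it. Item~1 and property (P) for both maps depend on that lemma. The purpose of this paper is to prove all three items without any of this apparatus.

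Item~1 generalizes Kaplansky's theorem on lattices of continuous functions \cite{Kap}, and the idea of recovering points as classes of prime lattice ideals is Kaplansky's. The difficulty in \cite{GGM} is that $k$ need not preserve order. We use instead the map
\[
r(x)=\{a\in A\mid na\in x\text{ for all }n\geq 1\},
\]
which is visibly monotone and continuous. Once $r(x)$ is seen to be a prime MV-ideal, item~1 takes a few lines. We know of no earlier use of $r$ for this purpose.

The representations in item~2 predate \cite{GGM}. They go back to Keimel's work on lattice-ordered groups \cite{Kei,BKW}; the one over $Z$ is due for MV-algebras to Filipoiu and Georgescu \cite{FG}, and the one over $Y$ to Yang \cite{Yang} and to Dubuc and Poveda \cite{DP}. The shortest proofs known to us pass to a finite cover, convert agreement on overlaps into congruence modulo joins of ideals, and apply the Chinese Remainder Theorem for $n$ ideals; see \cite[10.6.3]{BKW} and \cite{FL,DP2}. Gehrke and van Gool \cite{GG} later developed this method for arbitrary algebras over stably compact spaces, obtaining the sheaf over $Z$ as a direct image. Our Lemma~\ref{lem:two} needs only a compact base, involves no compatible families, and treats $Y$ and $Z$ at once. For $Y$ alone the earlier proof is already short, and the saving is smaller than for items~1 and~3.

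The ingredients of Lemma~\ref{lem:two} are classical. Its double use of compactness is that of the lattice form of the Stone--Weierstrass theorem \cite{Kak,Sto}. The reduction to two points is familiar in universal algebra from the Baker--Pixley theorem and its infinitary version \cite{BP,Vag}. Joins of elements of the form $a\ominus u$ are used for patching in \cite[Cor.~9.5]{GGM}.

For item~3 we reverse the order of deduction in \cite{GGM}. Property (P) turns out to be equivalent to the representation, so it follows from item~2. The map $k$, which is due to Mart\'inez (see \cite[Thm.~6.1.3]{cdm}), is needed only at this last stage.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} lists the background that we assume. Items~1, 2 and~3 are proved in Sections~\ref{sec:kap}, \ref{sec:sheaf} and~\ref{sec:decomp}, respectively. Section~\ref{sec:further} contains two closing remarks.

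\section{Distributive lattices, MV-algebras and their spectra}\label{sec:prelim}

All lattices are bounded. Let $D$ be a distributive lattice and $X$ its set of prime ideals, ordered by inclusion. For $a\in D$ put $\wh a=\{x\in X\mid a\notin x\}$. The sets $\wh a$ generate the \emph{spectral} topology $\tau^\downarrow$, and their complements generate the \emph{co-spectral} topology $\tau^\uparrow$. Together they generate the \emph{Priestley} topology $\tau^p$. Subsets of $X$ carry the induced topologies. We use the following facts of Stone--Priestley duality \cite{Pri,Joh}: every proper filter is disjoint from some prime ideal; the space $(X,\tau^p)$ is compact; and $a\mapsto\wh a$ is an isomorphism from $D$ onto the lattice of $\tau^p$-clopen downsets.

Now let $(A,\oplus,\neg,0)$ be an MV-algebra. We write $1=\neg0$, $a\ominus b=\neg(\neg a\oplus b)$, and $na=a\oplus\dots\oplus a$ with $n$ summands. In the underlying distributive lattice, $\oplus$ is monotone, $a\ominus b$ decreases as $b$ increases, and the following hold \cite[Sec.~1.1]{cdm}:
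\begin{gather}
a\ominus b\leq c\iff a\leq b\oplus c,\label{eq:adj}\\
c\oplus(a\wedge b)=(c\oplus a)\wedge(c\oplus b),\label{eq:dist}\\
(a\ominus b)\wedge(b\ominus a)=0,\label{eq:prelin}\\
a\wedge b=0\ \Longrightarrow\ na\wedge nb=0.\label{eq:disj}
\end{gather}
In particular, \eqref{eq:adj} gives $a\leq b\oplus(a\ominus b)$.

We also need the first facts about ideals \cite[Sec.~1.2]{cdm}. An \emph{MV-ideal} is a downset $J$ that contains $0$ and is closed under $\oplus$. It is a lattice ideal, and it determines a quotient $A/J$ in which $[a]\leq[b]$ if, and only if, $a\ominus b\in J$. The join $J\vee J'$ of two MV-ideals consists of the elements below some $u\oplus v$ with $u\in J$, $v\in J'$. A proper MV-ideal is \emph{prime} if it contains $a\ominus b$ or $b\ominus a$ for all $a,b$, that is, if its quotient is a chain. By \eqref{eq:prelin} and this description, the prime MV-ideals are exactly the MV-ideals that are prime as lattice ideals. Every proper MV-ideal lies in a maximal one, and maximal MV-ideals are prime. Every prime MV-ideal $y$ lies in a \emph{unique} maximal one, denoted by $m(y)$ \cite[Cor.~1.2.12]{cdm}.

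From now on $X\supseteq Y\supseteq Z$ are the three spectra of $A$, unless stated otherwise. Neither the subdirect representation theorem nor Chang's completeness theorem is assumed.

\section{Recovering the maximal spectrum: the map $r$}\label{sec:kap}

All spaces in this section have the topology $\tau^\downarrow$.

\begin{lem}\label{lem:r}
The formula $r(x)=\{a\in A\mid na\in x\text{ for all }n\geq1\}$ defines a continuous, order-preserving retraction $r\colon X\to Y$ with $r(x)\subseteq x$.
\end{lem}

\begin{proof}
Clearly $r(x)$ is a downset with $0\in r(x)\subseteq x$. For $a,b\in A$, the element $a\oplus b$ lies below both $2a\oplus(b\ominus a)$ and $2b\oplus(a\ominus b)$. Hence $a\oplus b\leq 2a\vee2b$, by \eqref{eq:dist} and \eqref{eq:prelin}. Applied to $na$ and $nb$, this gives
\[
n(a\oplus b)\leq 2na\vee 2nb,
\]
so $r(x)$ is an MV-ideal. By \eqref{eq:prelin} and \eqref{eq:disj}, for each $n$ the prime ideal $x$ contains $n(a\ominus b)$ or $n(b\ominus a)$. One alternative occurs for infinitely many $n$, and hence for all $n$. So $r(x)\in Y$. From the definition, $r$ preserves order, fixes each point of $Y$, and satisfies $r^{-1}(\wh a)=\bigcup_n\wh{na}$.
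\end{proof}

The next lemma is well known; we include a proof.

\begin{lem}\label{lem:m}
The retraction $m\colon Y\to Z$ is continuous.
\end{lem}

\begin{proof}
Since $m(y)$ is the only maximal MV-ideal above $y$, we have $a\notin m(y)$ exactly when $y$ and $a$ generate $A$, that is, when $n[a]=1$ in $A/y$ for some $n$. In the non-trivial chain $A/y$, $c=1$ implies $c>\neg c$, and $c>\neg c$ implies $2c=1$. So $a\notin m(y)$ if, and only if, $na\ominus\neg(na)\notin y$ for some $n$. This is an open condition on $y$.
\end{proof}

The \emph{order-components} of $X$ are the classes of the equivalence relation generated by inclusion.

\begin{thm}\label{thm:kap}
The map $\mu=m\circ r\colon X\to Z$ is a quotient map whose fibres are the order-components of $X$. Hence a lattice isomorphism between two MV-algebras induces a homeomorphism between their maximal MV-spectra.
\end{thm}

\begin{proof}
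The map $\mu$ is a continuous retraction, and therefore a quotient map. If $x\subseteq x'$, then $r(x)\subseteq r(x')\subseteq\mu(x')$, so $\mu(x)=\mu(x')$. Thus $\mu$ is constant on order-components. Conversely, $x\supseteq r(x)\subseteq\mu(x)$ shows that $x$ lies in the component of $\mu(x)$, so each fibre lies in one component. Finally, the topology and the order of $X$ are defined from the lattice alone.
\end{proof}

This proves item~1 of the Main Theorem.

\begin{rem}
Two points of one fibre are joined by the zigzag
\[
x\supseteq r(x)\subseteq\mu(x)=\mu(x')\supseteq r(x')\subseteq x',
\]
so the kernel of $\mu$ is the relation $W$ of \cite[Sec.~8]{GGM}. Kaplansky's theorem for $[0,1]$-valued functions is a special case of Theorem~\ref{thm:kap}, because a separating MV-algebra of continuous $[0,1]$-valued functions on a compact Hausdorff space $S$ has maximal spectrum $S$ \cite[Thm.~3.4.3]{cdm}.
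\end{rem}

Lemma~\ref{lem:r} also supplies the prime MV-ideals needed in the next section.

\begin{cor}\label{cor:filter}
Every proper lattice filter of $A$ is disjoint from a prime MV-ideal. In particular, $\bigcap Y=\{0\}$.
\end{cor}

\begin{proof}
The filter is disjoint from some $x\in X$, and hence from $r(x)$. For the second assertion, take the principal filter of a non-zero element.
\end{proof}

\section{Sheaf representations via two-point patching}\label{sec:sheaf}

We recall the standard construction. Let $D$ be an algebra, $B$ a space, and $(\theta_i)_{i\in B}$ a family of congruences such that $\{i\mid a\mathrel{\theta_i}b\}$ is open for all $a,b\in D$. Put $s_a(i)=[a]_i\in D/\theta_i$. The disjoint union of the algebras $D/\theta_i$, with the topology generated by the sets $s_a(U)$ for $a\in D$ and $U$ open, is an \'etale space over $B$. Its continuous global sections are the elements of $\prod_iD/\theta_i$ that agree near each point with some $s_a$. They form a subalgebra $\Gamma$, and $\eta\colon D\to\Gamma$, $a\mapsto s_a$, is a homomorphism. We say that the family \emph{represents} $D$ over $B$ if $\eta$ is an isomorphism.

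\begin{lem}[Two-point patching]\label{lem:two}
Let $B$ be a compact space, not necessarily Hausdorff, and let $(J_i)_{i\in B}$ be MV-ideals of $A$ with the following properties.
\begin{enumerate}
\item[(a)] For each $a\in A$, the set $\{i\mid a\in J_i\}$ is open.
\item[(b)] $\bigcap_iJ_i=\{0\}$.
\item[(c)] For all $i,j$, either $J_i\vee J_j=A$, or $J_i\vee J_j=J_l$ for a point $l$ that lies in every neighbourhood of $i$ and in every neighbourhood of $j$.
\end{enumerate}
Then $(J_i)_{i\in B}$ represents $A$ over $B$.
\end{lem}

\begin{proof}
By (a), the sets $\{i\mid[a]_i\leq[b]_i\}$ are open, so the construction applies. By (b), $\eta$ is injective. Let $s\in\Gamma$. For each $i$, choose $a_i\in A$ and an open neighbourhood $N_i$ of $i$ on which $s=s_{a_i}$. Fix $i$, and consider the sets
\[
V_u=\{j\in B\mid [a_i\ominus u]_j\leq s(j)\}\qquad(u\in J_i).
\]
They are open, because $s$ is locally given by elements of $A$.

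We claim that they cover $B$. Given $j$, we have $a_i\ominus a_j\in J_i\vee J_j$. Indeed, either this ideal is $A$, or by (c) it is $J_l$ with $l\in N_i\cap N_j$, and then $[a_i]_l=s(l)=[a_j]_l$. So $a_i\ominus a_j\leq u\oplus v$ for some $u\in J_i$ and $v\in J_j$. Using \eqref{eq:adj} twice, we get
\[
a_i\ominus u\leq a_j\oplus v.
\]
The right-hand side has value $s(j)$ at $j$, so $j\in V_u$, as claimed.

Since $V_u$ grows with $u$ and $J_i$ is directed, compactness gives $u_i\in J_i$ with $V_{u_i}=B$. Thus $a_i\ominus u_i$ lies below $s$ everywhere, and it equals $s$ on the open neighbourhood $N_i\cap\{j\mid u_i\in J_j\}$ of $i$. Finitely many of these neighbourhoods, indexed by a set $F$, cover $B$. Then $s=s_b$ for $b=\bigvee_{i\in F}(a_i\ominus u_i)$.
\end{proof}

\subsection{The sheaf over the prime MV-spectrum}

\begin{cor}\label{cor:Y}
The prime MV-ideals represent $A$ over $(Y,\tau^\uparrow)$.
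\end{cor}

\begin{proof}
The set $Y$ is cut out of $X$ by the $\tau^p$-clopen conditions ``if $a,b\in x$, then $a\oplus b\in x$''. So it is $\tau^p$-closed, and hence compact in $\tau^p$ and in $\tau^\uparrow$. Condition (a) holds by the definition of $\tau^\uparrow$, and (b) holds by Corollary~\ref{cor:filter}. For (c), if $y\vee y'$ is proper, then it is prime because it contains a prime. It lies in all neighbourhoods of $y$ and of $y'$, since $\tau^\uparrow$-open sets are upsets.
\end{proof}

\subsection{The sheaf over the maximal MV-spectrum}

For $z\in Z$, let $\oo_z$ be the MV-ideal $\bigcap\{y\in Y\mid y\subseteq z\}$. The following facts about it are standard; the separation argument is as in \cite[Prop.~4.5]{GGM}.

\begin{lem}\label{lem:germ}
Let $z\in Z$.
\begin{enumerate}
\item $\oo_z=\{a\in A\mid a\wedge b=0\text{ for some }b\notin z\}$.
\item The only maximal MV-ideal containing $\oo_z$ is $z$.
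\item The space $(Z,\tau^\downarrow)$ is compact Hausdorff.
\end{enumerate}
\end{lem}

\begin{proof}
If $a\wedge b=0$ and $b\notin z$, then every prime $y\subseteq z$ contains $a$. If there is no such $b$, then $a$ and the filter $A\setminus z$ generate a proper filter, and Corollary~\ref{cor:filter} gives a prime $y\subseteq z$ omitting $a$. This proves item~1.

Given $z'\in Z$ with $z'\neq z$, choose $a\in z\setminus z'$ and $b\in z'\setminus z$, and put $u=a\ominus b$, $v=b\ominus a$. Then $u\notin z'$ since $a\leq b\oplus u$, and likewise $v\notin z$. As $u\wedge v=0$, we have $u\in\oo_z\setminus z'$, which proves item~2. Moreover, $\wh u$ and $\wh v$ are disjoint neighbourhoods of $z'$ and $z$. Finally, $Z=\mu[X]$ is compact.
\end{proof}

\begin{cor}\label{cor:Z}
The family $(\oo_z)_{z\in Z}$ represents $A$ over $(Z,\tau^\downarrow)$.
\end{cor}

\begin{proof}
The base is compact, and (a) holds by Lemma~\ref{lem:germ}.1. Condition (b) holds because $\oo_{m(y)}\subseteq y$ for all $y\in Y$. If $z\neq z'$, then no maximal MV-ideal contains $\oo_z\vee\oo_{z'}$, by Lemma~\ref{lem:germ}.2, so this join is $A$. If $z=z'$, take $l=z$ in (c).
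\end{proof}

Corollaries~\ref{cor:Y} and~\ref{cor:Z} prove item~2 of the Main Theorem.

\section{Decompositions of the lattice spectrum: the map $k$}\label{sec:decomp}

\subsection{The patching property}

A subset of a space is \emph{saturated} if it is an intersection of open sets. A space $(I,\rho)$ is \emph{stably compact} if it is compact, locally compact and sober, and the intersection of any two compact saturated sets is compact. The compact saturated sets are then the closed sets of a compact topology $\rho^\dual$ \cite[Sec.~2]{Jung}. We need two standard examples. A compact Hausdorff space is stably compact, with $\rho^\dual=\rho$. A $\tau^p$-closed subset of a Priestley space is stably compact under $\rho=\tau^\downarrow$, with $\rho^\dual=\tau^\uparrow$.

Write ${\uparrow}i$ for the $\rho$-closure of $\{i\}$. The least saturated set containing $C\subseteq I$ is $\{i\mid{\uparrow}i\cap C\neq\emptyset\}$, and it is compact if $C$ is. In particular, a $\rho^\dual$-open set containing $i$ contains ${\uparrow}i$.

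In this subsection $D$ is any distributive lattice and $X$ is its spectrum. A \emph{decomposition} of $X$ is a continuous surjection $q\colon(X,\tau^p)\to(I,\rho)$ onto a stably compact space. Following \cite[Sec.~3]{GGM}, put
\[
X_i=q^{-1}({\uparrow}i),\qquad a\mathrel{\theta_i}b\iff\wh a\cap X_i=\wh b\cap X_i.
\]
The set of $i$ at which $a\mathrel{\theta_i}b$ fails is the saturation of the compact set $q[\,\wh a\bigtriangleup\wh b\,]$, so it is $\rho^\dual$-closed. Hence the congruences $\theta_i$ define an \'etale space over $(I,\rho^\dual)$, said to be \emph{associated to $q$}. The \emph{patching property} of $q$ is the following.
\begin{enumerate}
\item[(P)] Suppose that $U_1,\dots,U_n$ is a $\rho^\dual$-open cover of $I$, and that $a_1,\dots,a_n\in D$ are such that $\wh{a_j}$ and $\wh{a_l}$ have the same intersection with $q^{-1}(U_j\cap U_l)$ for all $j,l$. Then $K=\bigcup_l\bigl(\wh{a_l}\cap q^{-1}(U_l)\bigr)$ is a clopen downset.
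\end{enumerate}
The `if' direction of the next theorem is \cite[Thm.~3.3]{GGM}, and our argument for it condenses the one given there.

\begin{thm}\label{thm:P}
The family $(\theta_i)_{i\in I}$ represents $D$ over $(I,\rho^\dual)$ if, and only if, $q$ has property \textup{(P)}. In that case $\eta$ is also an isomorphism for any further operations on $D$ that are compatible with every $\theta_i$.
\end{thm}

\begin{proof}
If $U$ is $\rho^\dual$-open, then $q^{-1}(U)=\bigcup_{i\in U}X_i$. Therefore
\begin{equation}\label{eq:trace}
s_a=s_b\text{ on }U\iff\wh a\cap q^{-1}(U)=\wh b\cap q^{-1}(U).
\end{equation}
Taking $U=I$ shows that $\eta$ is injective. By \eqref{eq:trace}, the hypothesis of (P) says that the restrictions $s_{a_l}|_{U_l}$ glue to a global section $s$. By compactness, every global section arises in this way. The same hypothesis gives $K\cap q^{-1}(U_l)=\wh{a_l}\cap q^{-1}(U_l)$ for each $l$. So, by \eqref{eq:trace} again, $s=s_b$ if, and only if, $K=\wh b$. Since the clopen downsets are the sets $\wh b$, the map $\eta$ is surjective exactly when (P) holds. The last assertion is clear, since operations on sections are pointwise.
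\end{proof}

\subsection{The two decompositions}

We return to the MV-algebra $A$. For $x\in X$, set
\[
k(x)=\{u\in A\mid p\oplus u\in x\text{ for all }p\in x\}.
\]
This is the map of \cite[Def.~7.4]{GGM}. The two properties of it that we need can be checked directly.

\begin{lem}\label{lem:k}
\begin{enumerate}
\item The map $k\colon(X,\tau^p)\to(Y,\tau^\downarrow)$ is well defined and continuous, and it fixes each point of $Y$.
\item Let $J$ be an MV-ideal, and put $S_J=\{x\in X\mid J\subseteq k(x)\}$. Then $a$ and $b$ are congruent modulo $J$ if, and only if, $\wh a\cap S_J=\wh b\cap S_J$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $k(x)$ is an MV-ideal contained in $x$, and it equals $x$ if $x\in Y$. Suppose that it contains neither $a\ominus b$ nor $b\ominus a$. Taking the join of two witnesses, we find $p\in x$ such that $p\oplus(a\ominus b)$ and $p\oplus(b\ominus a)$ lie outside $x$. Their meet is $p$, by \eqref{eq:dist} and \eqref{eq:prelin}, which contradicts the primeness of $x$. So $k(x)\in Y$. Continuity follows from $k^{-1}(\wh a)=\bigcup_{p\in A}\bigl(\wh{p\oplus a}\setminus\wh p\,\bigr)$.

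For item~2, suppose that $a$ and $b$ are congruent, and let $x\in S_J$. If $a\in x$, then $b\leq a\oplus(b\ominus a)\in x$; the converse is symmetric. If $a$ and $b$ are not congruent, some prime lattice ideal of $A/J$ contains exactly one of $[a]$ and $[b]$. Its inverse image in $A$ belongs to $S_J$, because $[p\oplus u]=[p]$ for $u\in J$.
\end{proof}

\begin{thm}\label{thm:decomp}
The maps $k\colon X\to(Y,\tau^\downarrow)$ and $m\circ k\colon X\to(Z,\tau^\downarrow)$ are decompositions. Their associated \'etale spaces are those of Corollaries~\ref{cor:Y} and~\ref{cor:Z}, and both maps have property \textup{(P)}.
\end{thm}

\begin{proof}
Both maps are continuous surjections, by Lemmas~\ref{lem:m} and~\ref{lem:k}. Since $Y$ is $\tau^p$-closed and $Z$ is compact Hausdorff, both targets are stably compact, with dual topologies $\tau^\uparrow$ and $\tau^\downarrow$, respectively. By definition, $k^{-1}({\uparrow}y)=S_y$. Also $(m\circ k)^{-1}(z)=S_{\oo_z}$: if $k(x)\subseteq z$, then $\oo_z\subseteq k(x)$; and if $\oo_z\subseteq k(x)$, then $m(k(x))=z$ by Lemma~\ref{lem:germ}.2. By Lemma~\ref{lem:k}.2, the stalks are therefore $A/y$ and $A/\oo_z$. Property (P) now follows from Corollaries~\ref{cor:Y} and~\ref{cor:Z} and Theorem~\ref{thm:P}.
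\end{proof}

Theorems~\ref{thm:P} and~\ref{thm:decomp} prove item~3, and complete the proof of the Main Theorem.

\section{Further remarks}\label{sec:further}

In \cite[Sec.~10]{GGM} it is suggested that (P) is stronger than is necessary for the surjectivity of $\eta$, and weaker conditions are asked for. Theorem~\ref{thm:P} shows that, for the \'etale space associated to a decomposition, no strictly weaker condition suffices.

Theorem~\ref{thm:kap} applies to more than isomorphisms. A lattice homomorphism $A\to A'$ between MV-algebras induces a continuous order-preserving map $X'\to X$, which descends to the spaces of order-components. Thus the maximal MV-spectrum is a contravariant functor on the category of MV-algebras and homomorphisms of their underlying lattices.

\begin{thebibliography}{99}

\bibitem{BP} K.~A. Baker and A.~F. Pixley, \emph{Polynomial interpolation and the Chinese remainder theorem for algebraic systems}, Math. Z. \textbf{143} (1975), 165--174.

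\bibitem{BKW} A.~Bigard, K.~Keimel, and S.~Wolfenstein, \emph{Groupes et anneaux r\'eticul\'es}, Lecture Notes in Math., vol.~608, Springer, 1977.

\bibitem{cdm} R.~Cignoli, I.~M.~L. D'Ottaviano, and D.~Mundici, \emph{Algebraic foundations of many-valued reasoning}, Kluwer, 2000.

\bibitem{DP} E.~J. Dubuc and Y.~A. Poveda, \emph{Representation theory of MV-algebras}, Ann. Pure Appl. Logic \textbf{161} (2010), 1024--1046.

\bibitem{DP2} E.~J. Dubuc and Y.~A. Poveda, \emph{A simple proof of McNaughton theorem}, arXiv:1107.4641.

\bibitem{FL} A.~R. Ferraioli and A.~Lettieri, \emph{Representations of MV-algebras by sheaves}, Math. Log. Q. \textbf{57} (2011), 27--43.

\bibitem{FG} A.~Filipoiu and G.~Georgescu, \emph{Compact and Pierce representations of MV-algebras}, Rev. Roumaine Math. Pures Appl. \textbf{40} (1995), 599--618.

\bibitem{GG} M.~Gehrke and S.~J. van Gool, \emph{Sheaves and duality}, J. Pure Appl. Algebra \textbf{222} (2018), 2164--2180; arXiv:1904.05852.

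\bibitem{GGM} M.~Gehrke, S.~J. van Gool, and V.~Marra, \emph{Sheaf representations of MV-algebras and lattice-ordered abelian groups via duality}, J. Algebra \textbf{417} (2014), 290--332; arXiv:1306.2839.

\bibitem{Joh} P.~T. Johnstone, \emph{Stone spaces}, Cambridge University Press, 1982.

\bibitem{Jung} A.~Jung, \emph{Stably compact spaces and the probabilistic powerspace construction}, Electron. Notes Theor. Comput. Sci. \textbf{87} (2004), 5--20.

\bibitem{Kak} S.~Kakutani, \emph{Concrete representation of abstract $(M)$-spaces}, Ann. of Math. (2) \textbf{42} (1941), 994--1024.

\bibitem{Kap} I.~Kaplansky, \emph{Lattices of continuous functions}, Bull. Amer. Math. Soc. \textbf{53} (1947), 617--623.

\bibitem{Kei} K.~Keimel, \emph{The representation of lattice-ordered groups and rings by sections in sheaves}, Lecture Notes in Math., vol.~248, Springer, 1971, pp.~1--98.

\bibitem{Mun} D.~Mundici, \emph{Interpretation of AF $C^*$-algebras in {\L}ukasiewicz sentential calculus}, J. Funct. Anal. \textbf{65} (1986), 15--63.

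\bibitem{Pri} H.~A. Priestley, \emph{Representation of distributive lattices by means of ordered Stone spaces}, Bull. London Math. Soc. \textbf{2} (1970), 186--190.

\bibitem{Sto} M.~H. Stone, \emph{The generalized Weierstrass approximation theorem}, Math. Mag. \textbf{21} (1948), 167--184, 237--254.

\bibitem{Vag} D.~Vaggione, \emph{Infinitary Baker--Pixley theorem}, Algebra Universalis \textbf{79} (2018).

\bibitem{Yang} Y.~C. Yang, \emph{$\ell$-groups and B\'ezout domains}, Ph.D. thesis, Universit\"at Stuttgart, 2006.

\end{thebibliography}

\end{document}
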